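\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,titlesec}
\usepackage[margin=1in]{geometry}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\pZ}{\overline{\mathcal{Z}}{}}
\newcommand{\oS}{\overline{S}{}}
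\newcommand{\cb}{\check{\mathfrak{b}}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\sIC}{\IC^{\frac{\infty}{2}}_Z}
\newcommand{\sICR}{\IC^{\frac{\infty}{2}}_{\Ran}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\glob}{\mathrm{glob}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\untl}{\mathrm{untl}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\fmod}{\text{\rm -mod}^{\mathrm{fact}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\colim}{colim}

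\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Semi-infinite flags and factorization modules on Zastava spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hayash identified effective sheaves on the compactified Zastava space with unital sheaves on a semi-infinite orbit closure in the Ran Grassmannian. We extend this equivalence to factorization modules for the semi-infinite IC sheaf, with arbitrary poles and level structure at a point, and we compute the resulting category of D-modules on semi-infinite flags. At every level it is an explicit proper quotient of the category of graded Hecke eigensheaves on the affine Grassmannian, and the two categories agree on bounded below objects. It follows that the convolution functor of Arkhipov, Bezrukavnikov, Braverman, Gaitsgory and Mirkovi\'c is exact and fully faithful at all levels, and that Iwahori-monodromic factorization modules recover the derived category of their abelian category.
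\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notation.} We work over an algebraically closed field $k$ of characteristic zero. Let $X$ be a smooth connected projective curve with a marked point $x$ and a local coordinate $t$ at $x$. Let $G\neq 1$ be semisimple and simply-connected, with opposite Borel subgroups $B=TN$ and $B^-=TN^-$, Weyl group $W$, and dual group $\check G\supset\check T$. The coweight lattice $\Lambda$ is ordered by the positive coroots, and $\ell(\nu)=\langle 2\check\rho,\nu\rangle$.

The loop and arc groups at $x$ are $\fL G$ and $\fL^+G$, and $\Gr=\fL G/\fL^+G$. The orbits of $t^\lambda\in\Gr$ under $\fL^+G$ and $\fL N$ are $\Gr^\lambda$ and $S^\lambda$, and $\IC_\lambda$ is the IC sheaf of the closure of $\Gr^\lambda$. We write $K_n$ for the congruence subgroups and $I\supset I^0$ for the preimages of $B\supset N$ in $\fL^+G$. A \emph{level} is a connected closed subgroup $K\subseteq\fL^+G$ containing some $K_n$. The superscript $\sph$ stands for $K=\fL^+G$.

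The DG category of all D-modules is denoted by $\fD(-)$. Pullbacks and restrictions are $!$-pullbacks unless we say otherwise. Cohomological degrees of an equivariant D-module are those of the underlying D-module. For
\[\sS^K=\fD(\fL^+G\backslash\fL G/K)\]
this means the underlying D-module on $\fL G/K$.

\subsection{Two models for semi-infinite flags.} There are two approaches to sheaves on the quotient of $\fL G$ by $\fL N\fL^+T$. In \cite{FM} and \cite{ABBGM} one uses perverse sheaves on finite-dimensional spaces, subject to a factorization condition on Zastava spaces. This produces an abelian category. In \cite[\S0.4]{Ga1}, Gaitsgory proposed to use instead the DG category of factorization modules for the semi-infinite IC sheaf $\sICR$ on the Ran Grassmannian.

The main theorem of Hayash \cite[Theorem 6.0.1]{H} connects the two geometries. It is an equivalence
\begin{equation}\label{hayash}
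\fD_{\eff}(\pZ)\simeq\fD_{\untl}(\oS^0_{\Ran})
\end{equation}
under which $\sICR$ corresponds to a factorization algebra $\sIC$ on the compactified Zastava space $\pZ$. The comparison of modules over these algebras is left open in \cite[\S1.3.1]{H}, with the prediction that they form an $\infty$-categorical enhancement of the category of \cite{ABBGM}. We carry out this comparison and then compute the category. We denote it by $\sF^K$ at level $K$ (Definition \ref{defF}).

\subsection{Hecke eigensheaves.} The local Langlands heuristics of \cite[\S0.1]{ABBGM} suggest comparing $\sF^K$ with the category
\[\sH^K=\Rep(\check T)\otimes_{\Rep(\check G)}\sS^K\]
of graded Hecke eigensheaves. The closest earlier result is the main theorem of \cite{ABBGM}. Its authors construct a right exact convolution functor from holonomic Hecke eigensheaves to their abelian category. For $K=I^0$ they prove that it is exact and is an equivalence on objects of finite length. They leave deeper levels open and pose the problem of identifying the image \cite[\S\S0.2, 6.1]{ABBGM}.

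A modular version of that functor is studied in \cite{Z}, and semi-infinite sheaves without the factorization condition are described in \cite{ADR}. Parabolic versions of $\sICR$ appear in \cite{DL,FH}, and \cite{CFGY} relates loop group actions to factorization module categories. We know of no earlier computation of $\sF^K$ at any level.

\subsection{The shape of the answer.} There is a natural functor $\Phi:\sH^K\to\sF^K$, and one would like it to be an equivalence. It is not, for the following reason. Let $e^\nu\in\sH^{\sph}$ be the object attached to the character $\nu$ of $\check T$. The Ext algebra of these objects is $\Sym(\check{\mathfrak g}[-2])$, so each coroot $\beta$ gives a morphism $\xi_\beta:e^\nu\to e^{\nu+\beta}[2]$. When $\beta$ is negative, iterating $\xi_\beta$ moves the support of $\Phi(e^\nu)$ off every semi-infinite orbit. Inverting $\xi_\beta$ therefore produces an object killed by $\Phi$.

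We prove that this accounts for the whole discrepancy. Let $\sH^K_{\cb}\subset\sH^K$ be generated, under convolution and colimits, by the Koszul complexes of the $\xi_\beta$ with $\beta<0$ (Definition \ref{defKos}). Then $\Phi$ identifies $\sH^K_{\cb}$ with $\sF^K$. The notation records that these $\xi_\beta$ are the equations of a Borel subalgebra, so that one should think of a singular support condition as in \cite{AGa}.

\subsection{The plan and statement of results.} In Section \ref{sec:fact} we introduce versions $\pZ^K_x$ and $\oS^K_{\Ran,x}$ of the spaces in \eqref{hayash}, with poles and level structure at $x$. The following is proved as Corollary \ref{modules}.

\begin{theorem}\label{thmA}
For every level $K$ there is an equivalence $\fD_{\eff}(\pZ^K_x)\simeq\fD_{\untl}(\oS^K_{\Ran,x})$, compatible with \eqref{hayash} and with factorization. It induces an equivalence
\[\sIC\fmod\big(\fD_{\eff}(\pZ^K_x)\big)\simeq\sICR\fmod\big(\fD_{\untl}(\oS^K_{\Ran,x})\big).\]
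\end{theorem}

The category $\sF^K$ is obtained from either side by imposing equivariance for $\fL N\fL^+T$. In Section \ref{sec:drinfeld} we show that each $\cM\in\sF^K$ descends to a D-module $\cM_{\glob}$ on Drinfeld's compactification $\cB^K_x$ with poles at $x$, and we compute morphisms there. Write $\sF^{K,+}$ for the objects with $\cM_{\glob}$ bounded below, and $\sH^{K,+}$ for the bounded below part of $\sH^K$. Section \ref{sec:hecke} constructs $\Phi$, and Section \ref{sec:koszul} treats the Koszul complexes. Our main result is proved in Section \ref{sec:main}.

\begin{theorem}\label{thmB}
Let $K$ be any level.
\begin{enumerate}
\item The functor $\Phi:\sH^K\to\sF^K$ has a fully faithful left adjoint with image $\sH^K_{\cb}$. Hence $\sF^K\simeq\sH^K_{\cb}$, compatibly with convolution.
\item It restricts to an equivalence $\sH^{K,+}\simeq\sF^{K,+}$.
\item It is not an equivalence. Its kernel is nonzero, and all objects of the kernel have vanishing cohomology.
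\end{enumerate}
\end{theorem}

The proof passes through the next result, proved in Section \ref{sec:hol}. It extends the main theorem of \cite{ABBGM} to all levels and does not use that theorem. To $\nu\in\Lambda$ and a simple holonomic D-module $\cE$ on $\fL^+B\backslash\fL^+G/K$ one attaches a simple D-module $\IC_{\nu,\cE}$ on $\cB^K_x$, by intermediate extension from the locus where the pole has order $\nu$.

\begin{theorem}\label{thmC}
For any level $K$, let $\sH^{K,\heartsuit}_{\hol}$ be the abelian category of ind-holonomic graded Hecke eigensheaves. Then $M\mapsto\Phi(M)_{\glob}$ is an exact and fully faithful functor $\sH^{K,\heartsuit}_{\hol}\to\fD(\cB^K_x/T)^\heartsuit$. Every object of the source is a union of subobjects of finite length. The objects of finite length correspond exactly to the finite iterated extensions of the $\IC_{\nu,\cE}$.
\end{theorem}

For $K=I^0$ we deduce that $\sF^{K,+}$ is the bounded below derived category of $\sH^{K,\heartsuit}$ (Corollary \ref{iwahori}), which confirms the prediction of \cite{H}. Theorem \ref{thmB} concerns all D-modules. On non-holonomic objects, however, we prove only that $\Phi$ is right t-exact and of bounded amplitude, and we leave its t-exactness there open.

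\section{Factorization modules in the Zastava and Ran models}\label{sec:fact}

In this section we prove Theorem \ref{thmA} by comparing both models with a space of generic trivializations, in the manner of \cite{Bar} and \cite[\S6]{H}. Test schemes $S$ are affine of finite type. We put $X_S=X\times S$ and $x_S=\{x\}\times S$, and we call a closed subset of $X_S$ \emph{finite} if it is finite over $S$.

\subsection{Generic trivializations.} A generic trivialization of a $G$-bundle $\sP$ on $X_S$ is a trivialization over an open set meeting every fiber, considered up to shrinking that set. For each dominant weight $\check\lambda$, it turns the highest weight vector into a meromorphic section $\kappa^{\check\lambda}$ of $V^{\check\lambda}_{\sP}$.

Let $\cY$ classify generically trivialized bundles for which all $\kappa^{\check\lambda}$ are regular. Let $\cY^K_x$ be the variant with a $K$-level structure at $x$ and with poles allowed along $x_S$. Both prestacks take values in sets. The \emph{support} of a point is the complement of the largest open set to which the trivialization extends, together with $x_S$ in the case of $\cY^K_x$. Supports are finite, commute with localization on $S$, and can only shrink under base change. The points of $\cY^K_x$ with support $x_S$ form $\fL G/K$.

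Points with disjoint supports can be glued along their trivializations, and we denote this operation by $\sqcup$. Let
\[\cY^{[n]}\subset\cY^n\times\cY^K_x\]
consist of the tuples $(y_1,\dots,y_n,m)$ with pairwise disjoint supports. These form a simplicial prestack. The face $d_0$ forgets $y_1$, the other faces glue adjacent entries, and the degeneracies insert the trivial bundle.

\subsection{The two models.} A point of $\oS^0_{\Ran}$ is a point $y$ of $\cY$ with a finite set $A\subset X(S)$ whose graphs cover $\supp y$. Define $\oS^K_{\Ran,x}$ in the same way from $\cY^K_x$, requiring $x\in A$.

By \cite[\S5.2]{H}, a point of $\pZ$ is a point $y$ of $\cY$ with a tuple $D=(D_i)$ of relative effective divisors, indexed by the fundamental weights $\check\omega_i$, for which the $N^-$-invariant covectors give regular maps $V^{\check\omega_i}_{\sP}\to\cO(D_i)$. We call such a $D$ \emph{admissible}. Its support contains $\supp y$, because the $N$- and $B^-$-reductions are transverse away from $D$. Define $\pZ^K_x$ in the same way from $\cY^K_x$. Here each $D_i$ is a relative effective divisor minus a multiple of $x_S$, and $x_S$ is included in $\supp D$.

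Let $\cR^{[n]}$ and $\pZ^{[n]}$ be the corresponding spaces of tuples, in which the graphs, respectively divisors, of different entries are disjoint. Enlarging the finite sets or divisors makes them lax prestacks with values in posets. Unital and effective sheaves are, by definition, D-modules on their groupoid completions $\cR^{[n]}_{\str}$ and $\pZ^{[n]}_{\str}$.

We will use a \emph{local criterion}. Let $\cX\to\cX'$ be a map from a poset-valued lax prestack to a set-valued prestack. Suppose that its fibers over points with values in local rings $\cO_{S,s}$ are weakly contractible. Then $\cX_{\str}\to\cX'$ becomes an isomorphism after Zariski sheafification. If empty fibers are also allowed, it becomes a monomorphism. Indeed, groupoid completion commutes with filtered colimits, and the Zariski topos of $S$ is hypercomplete \cite[\S7.2]{HTT}.

\begin{lemma}\label{posets}
Let $S$ be the spectrum of such a local ring.
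\begin{enumerate}
\item If $Z,Z'\subset X_S$ are finite and disjoint, then some relative effective divisor of positive degree contains $Z$ and misses $Z'$.
\item Let $Z_0,\dots,Z_n$ be finite and pairwise disjoint. Let $P_i$ be posets with monotone maps $p\mapsto\supp p$ to finite subsets containing $Z_i$. Suppose that for each finite $Z'$ disjoint from $Z_i$, the elements of $P_i$ whose support misses $Z'$ form a nonempty directed set. Then the poset of tuples in $\prod P_i$ with pairwise disjoint supports is weakly contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), enlarge $Z'$ so that it is nonempty. By Serre vanishing, a high power of an ample line bundle has a section which vanishes on $Z$ and generates on the semilocal scheme $Z'$. It is nonzero on the closed fiber, and its zero scheme is the required divisor.

For (2), let $Q_j$ be the poset of $(p_0,\dots,p_j)$ whose supports are disjoint from each other and from $Z_{j+1},\dots,Z_n$. The projection $Q_j\to Q_{j-1}$ is a Cartesian fibration, since shrinking the earlier entries preserves disjointness. Its fibers are nonempty and directed. By Quillen's Theorem A it is a weak equivalence, and $Q_{-1}$ is a point.
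\end{proof}

\begin{theorem}\label{comparison}
The maps $\pZ^{[n]}_{\str}\to\cY^{[n]}\leftarrow\cR^{[n]}_{\str}$ become isomorphisms after fppf sheafification. The same holds if the last entry is omitted from all tuples.
\end{theorem}
\begin{proof}
Take a point of $\cY^{[n]}$ over a local base, and let $Z_i$ be the supports of its entries. In the Zastava case let $P_i$ be the poset of admissible divisors for the $i$th entry. A large multiple of a divisor from Lemma \ref{posets}(1), taken in every color, is admissible and misses $Z'$. Two elements missing $Z'$ are dominated by their sum, plus a large multiple of $x_S$ for the last entry. So Lemma \ref{posets}(2) and the local criterion apply.

In the Ran case let $P_i$ be the poset of finite sets whose graphs cover $Z_i$, and which contain $x$ for the last entry. Suppose that all $P_i$ are nonempty. A graph which meets $Z_i$ has its unique closed point in $Z_i$, so it misses every closed set disjoint from $Z_i$. Discarding the other graphs and taking unions verifies the hypothesis of Lemma \ref{posets}(2). Thus $\cR^{[n]}_{\str}\to\cY^{[n]}$ becomes a monomorphism. It is also surjective fppf-locally: choose disjoint relative divisors containing the $Z_i$, and split them into graphs over a finite flat cover.
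\end{proof}

\subsection{Factorization modules.} D-modules satisfy fppf descent, so Theorem \ref{comparison} identifies both sides of \eqref{hayash} with $\fD(\cY)$. Let $\cA\in\fD(\cY)$ be the object corresponding to $\sICR$ and $\sIC$. By \cite[\S\S2, 4]{Ga2} and \cite[\S\S4--6]{H}, it is a unital factorization algebra, equivariant for the Ran version of $\fL N$. In particular there are coherent isomorphisms $\cA_{y\sqcup y'}\simeq\cA_y\otimes\cA_{y'}$, and the fiber of $\cA$ at the trivial bundle is $k$.

A factorization module is an object $\cM\in\fD(\cY^K_x)$ with an isomorphism $\cM_{y\sqcup m}\simeq\cA_y\otimes\cM_m$ on $\cY^{[1]}$ which is unital and associative up to coherent homotopy. As usual, the coherence is encoded by the bar construction:
\begin{equation}\label{bar}
\cA\fmod=\Tot\,\fD(\cY^{[\bullet]}).
\end{equation}
Here the coface $d^0$ is $\cA\boxtimes-$, and all other cofaces and codegeneracies are pullbacks. Effective modules for $\sIC$ and unital modules for $\sICR$ are defined by the same formula with $\pZ^{[\bullet]}_{\str}$ and $\cR^{[\bullet]}_{\str}$.

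\begin{corollary}\label{modules}
Theorem \ref{thmA} holds, and both categories of modules are equivalent to \eqref{bar}.
\end{corollary}
\begin{proof}
The maps of Theorem \ref{comparison} commute with gluing, with projections and with insertion of the unit. Pullback along them is therefore an equivalence of cosimplicial categories.
\end{proof}

The torus $T$ acts on all these spaces by changing the trivialization, and $\cA$ is $T$-equivariant as a factorization algebra.\footnote{This is automatic. By Lemma \ref{contract} the factorization isomorphisms come from isomorphisms of simple holonomic D-modules on algebraic stacks, and $T$ is connected.} Write $\cM_x$ for the restriction of a module $\cM$ to $\fL G/K$.

\begin{definition}\label{defF}
The category $\sF^K$ is the full subcategory of $\Tot\fD(\cY^{[\bullet]}/T)$ formed by the $\cM$ for which $\cM_x$ lies in the full subcategory $\fD(\fL G/K)^{\fL N\fL^+T}\subset\fD(\fL G/K)^T$.
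\end{definition}

This is the category proposed in \cite[\S0.4]{Ga1}, with $\fL^+T$-equivariance added. By Theorem \ref{comparison} it can equally be defined on the Zastava spaces.

\section{Descent to Drinfeld's compactification}\label{sec:drinfeld}

In this section we compute morphisms in $\sF^K$ on algebraic stacks. The main point is that a module is determined by its fiber at $x$ once the order of the pole is fixed.

\subsection{Contractibility.} Let $\cB=\overline{\Bun}_N$ be Drinfeld's compactification, and let $\cB^K_x$ be its version with $K$-level structure and poles at $x$. Let $\cB^K_{\leq\nu}\subset\cB^K_x$ be the closed substack on which each $\kappa^{\check\lambda}$ has a pole of order at most $\langle\check\lambda,\nu\rangle$. Let $j_\nu:\cB^K_{=\nu}\to\cB^K_x$ be the locus where equality holds. Zeros away from $x$ are allowed on it. We shift the t-structures on these stacks by $\dim\Bun_N$, so that $\omega_{\Bun_N}$ is in the heart, and we place IC sheaves in the heart. Then $\cA$ is the pullback of $\IC_{\cB}$ \cite[Theorem 3.3.3]{Ga2}.

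The support of a point of $\cB$ is the set of zeros of the $\kappa^{\check\lambda}$. For $\cB^K_x$ we add $x_S$. Let $\cB^{[n]}\subset\cB^n\times\cB^K_x$ be the open locus of disjoint supports. It receives a map from $\cY^{[n]}$. A subscript $=\nu$ means that the last entry lies over $\cB^K_{=\nu}$. Finally, let $\mathring\cY^{[n]}\subset\cY^{[n]}$ be the locus where $x_S$ is open in $\supp m$. Such an $m$ is uniquely of the form $y\sqcup m_0$ with $m_0\in\fL G/K$, so
\begin{equation}\label{free}
\mathring\cY^{[n]}\simeq[\cY^{n+1}\times\fL G/K]_{\mathrm{disj}}.
\end{equation}
The next lemma is a version with disjointness conditions of the contractibility results of \cite[Appendix A]{Ga2} and \cite[\S6.2]{H}.

\begin{lemma}\label{contract}
Pullback is fully faithful along each of the maps
\[\cY^{[n]}\to\cB^{[n]},\qquad \cY^{[n]}_{=\nu}\to\cB^{[n]}_{=\nu},\qquad \mathring\cY^{[n]}_{=\nu}\to\cB^{[n]}_{=\nu}.\]
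This remains true modulo $T$, and for the first map with the last entry omitted.
\end{lemma}
\begin{proof}
Fully faithful functors are stable under limits. We may therefore ignore $T$ and work over a test scheme $S$ mapping to the target. For $S'\to S$, let $\cP(S')$ be the poset of tuples $F=(F_i)$ of disjoint subsets of $X_{S'}$, where $F_i$ is the support of a relative effective divisor of positive degree and contains the support of the $i$th entry. For the third map we also require $x_{S'}$ to be open in the last $F_i$.

Each entry defines an $N$-bundle on $X_{S'}\setminus F_i$. Let $\cT\to\cP$ classify trivializations of these bundles. By Lemma \ref{posets} and the local criterion, $\cP_{\str}$ has Zariski sheafification $S$. For the same reason $\cT_{\str}$ has the same sheafification as the fiber of our map over $S$.

Now $\cP_{\str}$ is the colimit of the schemes $S'$ over the category of pairs $(S',F)$, and $\cT_{\str}$ is the colimit of the fibers $\cT_{S',F}$ over the same category. So it is enough to treat $\cT_{S',F}\to S'$. The schemes $X_{S'}\setminus F_i$ are affine, and hence $\cT_{S',F}$ is a trivial torsor for
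\[N_F=\prod\nolimits_i\mathrm{Maps}_{S'}(X_{S'}\setminus F_i,N).\]
By the exponential map, $N_F$ is an increasing union of vector bundles over $S'$. Pullback to such a union is fully faithful.
\end{proof}

Define $\sF^K_{=\nu}$ as in Definition \ref{defF}, using $\cY^{[\bullet]}_{=\nu}$.

\begin{lemma}\label{descent}
The functor $\cM\mapsto\cM_x$ is conservative on $\sF^K$. The sheaf underlying $\cM$ is the pullback of a unique $\cM_{\glob}\in\fD(\cB^K_x/T)$. The same holds for $\sF^K_{=\nu}$.
\end{lemma}
\begin{proof}
Given a finite subset of $X_S$ containing $x_S$, we can stratify $S$ so that $x_S$ is open in it over each stratum. Hence any map $S\to\cY^K_x$ factors through $\mathring\cY^{[0]}$ over the strata of a finite stratification. On $\mathring\cY^{[0]}$ we have $\cM\simeq\cA\boxtimes\cM_x$. This proves conservativity.

By the proof of Lemma \ref{contract}, descent amounts to showing that each restriction $\cM|_{\cT_{S',F}}$ is pulled back from $S'$. This can be tested over the strata of a finite stratification and after a finite flat cover. So we may assume that $F$ is the disjoint union of $x_{S'}$ and a union of graphs. Then $\cM$ restricts to $\cA\boxtimes\cM_x$. Both factors are equivariant for loops into $N$, so the restriction is $N_F$-equivariant. It therefore comes from $S'$.
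\end{proof}

\subsection{Morphisms of modules.} Let
\[r_\nu(\cM)\in\fD(\fL^+B\backslash\fL^+G/K)\]
be the restriction of $\cM_x[\ell(\nu)]$ to $t^\nu\fL^+G/K$. By equivariance it is equivalent to the restriction of $\cM_x$ to the preimage $S^\nu_K\subset\fL G/K$ of $S^\nu$. The functors $r_\nu$ are thus jointly conservative.

\begin{proposition}\label{homs}
Let $\cM,\cM'\in\sF^K$.
\begin{enumerate}
\item If $\cM_{\glob}$ lies in degrees $\leq0$ and $\cM'_{\glob}$ in degrees $\geq0$, then $\Ext^i(\cM,\cM')\simeq\Ext^i(\cM_{\glob},\cM'_{\glob})$ for $i\leq1$.
\item The functor $r_\nu$ is fully faithful on $\sF^K_{=\nu}$.
\item If $\cM_{\glob}$ is the $!$-extension of a holonomic complex on $\cB^K_{=\nu}$, then $\RHom(\cM,\cM')\simeq\RHom(r_\nu\cM,r_\nu\cM')$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas \ref{contract} and \ref{descent}, $\RHom(\cM,\cM')$ is the totalization of a cosimplicial complex with terms
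\begin{equation}\label{tot}
R^n=\RHom_{\cB^{[n]}/T}\big(\IC_{\cB^n}\boxtimes\cM_{\glob},\ \IC_{\cB^n}\boxtimes\cM'_{\glob}\big).
\end{equation}

(1) The stack $\Bun_N$ is homologically contractible. So the codegeneracy $R^n\to R^0$ can be identified with restriction to the open substack $\Bun_N^n\times\cB^K_x\subset\cB^{[n]}$. Let $i$ be the complement of $\Bun_N^n$ in $\cB^n$. The fiber of the restriction map is the complex of maps from $i^*\IC_{\cB^n}\boxtimes\cM_{\glob}$ to $i^!\IC_{\cB^n}\boxtimes\cM'_{\glob}$ over the disjoint locus. These objects lie in degrees $\leq-1$ and $\geq1$, so the fiber lies in degrees $\geq2$. The codegeneracy is also split surjective. Hence $\tau^{\leq1}R^\bullet$ is constant, which gives (1).

(2) Lemma \ref{contract} shows that restriction from $\cY^{[n]}_{=\nu}$ to $\mathring\cY^{[n]}_{=\nu}$ does not change the terms of the analogous cosimplicial complex, as both are computed on $\cB^{[n]}_{=\nu}$. So $\sF^K_{=\nu}$ embeds fully faithfully in $\Tot\fD(\mathring\cY^{[\bullet]}_{=\nu}/T)$. By \eqref{free}, this is the bar construction of a free module. It is coaugmented by $\fD(S^\nu_K)^T$ through $\cA\boxtimes-$, and it is split by inserting the trivial bundle in the last copy of $\cY$. Hence restriction to $S^\nu_K$ identifies its totalization with $\fD(S^\nu_K)^T$.

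(3) The first argument in \eqref{tot} is a $!$-extension from $\cB^{[n]}_{=\nu}$. So $\RHom(\cM,\cM')$ can be computed in $\sF^K_{=\nu}$, and (2) applies.
\end{proof}

\section{The Hecke category}\label{sec:hecke}

In this section we construct $\Phi$ and list the known results on which the computation rests.

\subsection{Convolution.}\label{conv} With full level structure at $x$, the group $\fL G$ acts on $\cY^{[\bullet]}$ from the right by regluing. This action commutes with $T$ and with all functors in \eqref{bar}, and it preserves the condition of Definition \ref{defF}. So the $\sF^K$ are the categories of invariants in one category with an $\fL G$-action; see \cite{Be} for this formalism. In particular there are associative convolution functors
\[\star:\sF^K\otimes\fD(K\backslash\fL G/K')\to\sF^{K'},\]
which commute with $\cM\mapsto\cM_x$ and $\cM\mapsto\cM_{\glob}$.

We use a standard consequence of the ind-properness of affine flag varieties (see \cite[\S22]{FG}). Let $P$ be $\fL^+G$ or $I$, and let $\cS\in\fD(P\backslash\fL G/K)$ be coherent, meaning compact as a D-module on $\fL G/K$. For every $\fL G$-category $\mathscr C$, the functor $-\star\cS:\mathscr C^P\to\mathscr C^K$ has right adjoint $-\star\cS^\vee$, naturally in $\mathscr C$. Up to a shift, $\cS^\vee$ is the Verdier dual of $\cS$ pulled back by inversion.

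The next lemma is the semismallness argument of \cite[\S5.2]{ABBGM}, arranged so that it applies to non-holonomic D-modules.

\begin{lemma}\label{exact}
For $\cN\in\fD(\cB^{\sph}_x)^\heartsuit$, the functor $\cN\star-:\sS^K\to\fD(\cB^K_x)$ is t-exact. So is $\IC_\lambda\star-:\sS^K\to\sS^K$.
\end{lemma}
\begin{proof}
By continuity we may assume that $\cN$ lives on $\cB^{\sph}_{\leq\nu}$ and that the second factor lives on a closed invariant subscheme $Y\subset\fL G/K$ of finite type. Let $\fL^+G$ act on $Y$ through $G_n=\fL^+G/K_n$, and put $m=\dim G_n$. The convolution diagram is
\[\cB^{\sph}_{\leq\nu}\times G_n\backslash Y\xleftarrow{\ p\ }C\xrightarrow{\ q\ }\cB^K_x,\]
with $p$ smooth of relative dimension $m$ and $q$ proper. We must show that $q_*p^![-m]$ is t-exact for the usual t-structures on stacks.

Stratify $C$ by the relative position $\lambda$ of the two bundles and by their pole orders $\mu$ and $\mu+\eta$. Recall that $\dim(\Gr^\lambda\cap S^\eta)\leq\langle\check\rho,\lambda+\eta\rangle$ \cite[Theorem 3.2]{MV}. Put $c=\langle\check\rho,\lambda-\eta\rangle$. On a stratum, a fiber of $p$ is the preimage of $\Gr^\lambda\cap S^\eta$ under an orbit map $G_n\to\Gr^\lambda$, and has dimension at most $m-c$. A fiber of $q$ is contained in $\Gr^{-w_0\lambda}\cap S^{-\eta}$, and has dimension at most $c$.

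If the fibers of a schematic map $f$ have dimension at most $a$, then $f^![-a]$ and $f_*[-a]$ are left t-exact on all D-modules. By the Cousin filtration, $q_*p^![-m]$ and its right adjoint $p_*q^![-m]$ are therefore both left t-exact. This proves the first assertion. The second is proved in the same way, with $\Gr$ and its orbits $S^\mu$ in place of $\cB^{\sph}_x$.
\end{proof}

The category $\sH^K$ is generated under colimits by the objects $e^\nu\star\cS$ with $\cS\in\sS^K$. The functor $e^\nu\star-$ has a continuous right adjoint $M\mapsto M_\nu$, and these right adjoints are jointly conservative. The associated monad is a direct sum of functors $\IC_\lambda\star-$. By Lemma \ref{exact}, $\sH^K$ has a right complete t-structure for which all these functors are t-exact. Its heart is the abelian category of graded Hecke eigensheaves. An object $M$ of the heart is called ind-holonomic if all $M_\nu$ are.

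\subsection{The functor.} Let $\IC_{\leq\nu}$ be the IC sheaf of $\cB^{\sph}_{\leq\nu}$, and put $\delta^\mu=\delta_{t^\mu}[-\ell(\mu)]\in\fD(\Gr)$. We use the following facts.

\begin{enumerate}
\item[(F1)] If $\IC_V$ is the Satake sheaf of a representation $V$ of $\check G$, there are isomorphisms
\[\IC_{\leq\nu}\star\IC_V\simeq\bigoplus\nolimits_\eta\IC_{\leq\nu+\eta}\otimes V(\eta),\]
natural in $V$ and compatible with tensor products. See \cite[\S3]{BG} and \cite[\S6]{Ga2}.
\item[(F2)] The pullback of $\IC_{\leq\nu}$ to $\Gr$ is a filtered colimit of the objects $\delta^{\nu-\lambda}\star\IC_\lambda$. Here $\lambda$ runs over the dominant coweights, ordered by addition of dominant coweights. The pullbacks for different $\nu$ differ by translation and shift. See \cite{Ga1} and \cite[\S\S3, 6]{Ga2}.
\item[(F3)] The space $\Ext^*_{\Gr}(\delta^\mu,\IC_{\leq\nu}|_{\Gr})$ has the same graded dimension as the part of weight $\nu-\mu$ in $\Sym(\check{\mathfrak n}[-2])$. See \cite{BFGM} and \cite[\S0.1]{Ga1}.
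\item[(F4)] Compatibly with composition, $\Ext^*(e^\mu,e^\nu)$ is the part of weight $\nu-\mu$ in $E=\Sym(\check{\mathfrak g}[-2])$. After pullback to level $K_1$, the algebra $E$ is replaced by its quotient $k[\check{\cN}]$, the coordinate ring of the nilpotent cone. These are the Ext algebras of the regular sheaf computed in \cite[\S7]{ABG}; see also \cite{BF}.
\end{enumerate}
Thus $E$ is a polynomial algebra on generators of degree two. There is one generator $\xi_\beta$ of weight $\beta$ for each coroot $\beta$, and there are $\dim T$ generators of weight zero.

The pushforward of $\cA$ along the closed embedding $\cY\to\cY^{\sph}_x$ is the vacuum module $\V_0\in\sF^{\sph}$. By (F1), each $\IC_{\leq\nu}$ is a direct summand of some $(\V_0\star\IC_V)_{\glob}$. By Proposition \ref{homs}(1) it lifts uniquely to an object $\V_\nu\in\sF^{\sph}$.

By the same proposition, finite direct sums of the $\V_\nu$ have discrete mapping spaces. They form an ordinary category, which (F1) identifies with finite-dimensional representations of $\check T$ as a module over those of $\check G$. This identification extends to a $\Rep(\check G)$-linear functor $\Rep(\check T)\to\sF^{\sph}$. By convolution we obtain continuous functors
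\[\Phi:\sH^K\to\sF^K,\qquad \Phi(e^\nu\star\cS)=\V_\nu\star\cS,\]
which come from one $\fL G$-equivariant functor.

On $\cB^K_{=\nu}/T$ there is a genuine $B$-reduction near $x$. Comparing it with the level structure gives a map $\mathrm{ev}$ to $\fL^+B\backslash\fL^+G/K$, which is unaffected by gluing away from $x$. So for a D-module $\cE$ on the target we have an object
\[\V_\nu\tbox\cE:=\V_\nu\overset{!}{\otimes}\mathrm{ev}^!\cE\in\sF^K_{=\nu},\qquad r_\nu(\V_\nu\tbox\cE)=\cE.\]
By Proposition \ref{homs}(2), \emph{the functor $\V_\nu\tbox-$ is an equivalence onto $\sF^K_{=\nu}$}. On $\cB^K_{=\nu}$ it is an external product with the IC sheaf, followed by a normalized smooth pullback with connected fibers. Hence it is t-exact, and it preserves and reflects simple holonomic objects. For simple holonomic $\cE$ we put $\IC_{\nu,\cE}=j_{\nu,!*}(\V_\nu\tbox\cE)$.

\section{Koszul complexes and standard objects}\label{sec:koszul}

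In this section we show that $\Phi$ sends Koszul complexes to $!$-extensions from the strata $\cB^{\sph}_{=\mu}$. We then deduce full faithfulness at all levels.

\subsection{Stalks as modules over $E$.} Let $\sH^f\subset\sH^{\sph}$ be the thick subcategory generated by the $e^\nu$. For an exact $k$-linear functor $F:\sH^f\to\mathrm{Vect}$, the space $H(F)=\bigoplus_\nu H^*F(e^\nu)$ is a graded $E$-module. For $\cM\in\sF^{\sph}$ put
\[c_\mu(\cM)=\RHom(k,r_\mu\cM)=\RHom_{T\backslash\Gr}(\delta^\mu,\cM_x).\]
If $\cM_{\glob}$ is holonomic, let $s_\mu(\cM)$ be its ordinary $*$-stalk at the image of $t^\mu$ in $\cB^{\sph}_x$. Let $u_\mu\in H^0c_\mu(\V_\mu)$ be the tautological class, and let $J\subset E$ be the ideal generated by the $\xi_\beta$ with $\beta<0$.

\begin{proposition}\label{stalks}
\begin{enumerate}
\item The module $H(c_\mu\Phi)$ is generated by $u_\mu$, whose annihilator is $J$.
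\item The graded dual of $H(s_\mu\Phi)$ is free over $k[\xi_\beta:\beta<0]$ on one generator, which comes from $s_\mu(\V_\mu)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (F3) the ordinary costalks are even. So $H^*c_\mu(\V_\nu)$ is free over $H^*(BT)$, and it surjects onto the ordinary costalk. In particular $H(c_\mu\Phi)$ has the graded dimension of $E/J$, and its part of cohomological degree zero is $ku_\mu$.

Call a morphism \emph{elementary} if it is a composition
\[\V_\mu\to\V_\zeta\star\IC_{\lambda'}\xrightarrow{\ \mathrm{id}\star f\ }\V_\zeta\star\IC_\lambda[i]\to\V_\nu[i]\]
with $f$ a morphism in $\sS^{\sph}$. The outer arrows have degree zero, so elementary morphisms come from $E$. We claim that every class $c\in H^ic_\mu(\V_\nu)$ is the image of $u_\mu$ under an elementary morphism.

For dominant $\lambda$ put $\zeta=\nu-\lambda$, and consider
\[a_\lambda:\delta^\zeta\star\IC_\lambda\xrightarrow{\ u_\zeta\star\mathrm{id}\ }(\V_\zeta\star\IC_\lambda)_x\to(\V_\nu)_x,\]
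where the second arrow is the projection given by (F1). By adjunction, (F1) and (F3), the space of non-equivariant maps $\delta^\zeta\star\IC_\lambda\to(\V_\nu)_x$ is a line. It is spanned by $a_\lambda$, whose adjoint is $u_\zeta$ followed by a split injection. So the structure maps of the colimit (F2) are multiples of the $a_\lambda$. For large $\lambda$, the map $a_\lambda$ is therefore surjective on the ordinary costalk at $t^\mu$. The costalks of $\IC_\lambda$ are also even, so by Nakayama's lemma it is surjective on the equivariant costalk.

Take $\lambda$ so large that, in addition, $\lambda'=\mu-\zeta$ is regular dominant. Then $c=a_\lambda\circ(\delta^\zeta\star g)$ for a $T$-equivariant map $g:\delta^{\lambda'}\to\IC_\lambda[i]$. The stabilizer of $t^{\lambda'}$ in $\fL^+G$ has reductive quotient $T$. So $g$ is the same as an $\fL^+G$-equivariant map to $\IC_\lambda[i]$ from the $!$-extension of $\IC_{\lambda'}|_{\Gr^{\lambda'}}$. Such a map extends to $f:\IC_{\lambda'}\to\IC_\lambda[i]$ by the parity argument of \cite{Gi}: stalks, costalks and the equivariant cohomology of all orbits are even, so the obstruction vanishes. It follows that $c$ is a composition
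\[\delta^\mu\to(\V_\zeta\star\IC_{\lambda'})_x\xrightarrow{\ \mathrm{id}\star f\ }(\V_\zeta\star\IC_\lambda)_x[i]\to(\V_\nu)_x[i].\]
The first arrow has degree zero, so it is $u_\mu$ followed by a map $\V_\mu\to\V_\zeta\star\IC_{\lambda'}$. This proves the claim.

For $\beta<0$ we have $c_\mu(\V_{\mu+\beta})=0$, so $J$ kills $u_\mu$. Comparing graded dimensions gives (1).

For (2), note that Verdier duality on $\cB^{\sph}_x$ fixes the $\IC_{\leq\nu}$ and commutes with convolution. So it preserves the class of morphisms underlying elementary ones. It also identifies the dual of $s_\mu(\V_\nu)$ with the ordinary costalk, up to a shift independent of $\nu$. By the claim, the graded dual of $H(s_\mu\Phi)$ is generated over $E$ by the line dual to $s_\mu(\V_\mu)$. The $\xi_\beta$ with $\beta>0$ kill this line because $s_\mu(\V_{\mu-\beta})=0$. The generators of weight zero kill it for degree reasons. The dimensions in (F3) now give (2).
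\end{proof}

\subsection{Koszul objects.} The following definition involves only the Hecke category.

\begin{definition}\label{defKos}
A \emph{Koszul object} of weight $\mu$ is an object $\Kos_\mu\in\sH^f$ with a morphism $\Kos_\mu\to e^\mu$ which generates the $E$-module $\bigoplus_\nu\Ext^*(\Kos_\mu,e^\nu)$ and has annihilator $J$. The subcategory $\sH^K_{\cb}\subset\sH^K$ is generated under colimits by the objects $\Kos_\mu\star\cS$ with $\mu\in\Lambda$ and $\cS\in\sS^K$.
\end{definition}

\begin{lemma}\label{koszul}
Koszul objects exist. Any one of weight $\mu$ corepresents $c_\mu\Phi$ on $\sH^f$, so it is unique up to isomorphism. The fiber of $\Kos_\mu\to e^\mu$ is an iterated extension of the objects $e^{\mu+\beta_1+\dots+\beta_s}[s]$, where $\{\beta_1,\dots,\beta_s\}$ runs over the nonempty sets of negative coroots.
\end{lemma}
\begin{proof}
Let $F$ be an exact functor such that $H(F)\simeq E/J$, generated by a class in $H^0F(e^\mu)$. The functors corepresented by the $e^\nu$ have free cohomology, so we can lift the Koszul resolution of $E/J$ one step at a time. Put $F_0=F$. Given $F_s$ whose cohomology is the $s$th syzygy, let $P_s$ be corepresented by the sum of the $e^{\mu+\beta_1+\dots+\beta_s}[2s]$. Choose $P_s\to F_s$ inducing the surjection from the $s$th term of the resolution, and let $F_{s+1}$ be its fiber. Then $F_s=0$ for $s>\dim N$. So $F$ is an iterated extension of the $P_s[s]$, and it is corepresented by a Koszul object with the stated filtration.

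By Proposition \ref{stalks}(1) this applies to $F=c_\mu\Phi$, which gives existence. It also applies to the functor corepresented by any Koszul object, which gives the filtration. The functor $c_\mu\Phi$ kills the fiber of $\Kos_\mu\to e^\mu$, so $u_\mu$ lifts uniquely to $H^0c_\mu\Phi(\Kos_\mu)$. The resulting map $\RHom(\Kos_\mu,-)\to c_\mu\Phi$ is an isomorphism by Proposition \ref{stalks}(1).
\end{proof}

\begin{proposition}\label{standard}
The complex $\Phi(\Kos_\mu)_{\glob}$ is the $!$-extension of $\IC_{\leq\mu}|_{\cB^{\sph}_{=\mu}}$. The object $\Phi(\Kos_\mu)$ corepresents $c_\mu$ on $\sF^{\sph}$, with universal class the lift of $u_\mu$.
\end{proposition}
\begin{proof}
By Lemma \ref{koszul} the complex is supported on $\cB^{\sph}_{\leq\mu}$ and has the correct restriction to the open stratum. Let $\eta<\mu$. The filtration of $\Kos_\mu$ gives a spectral sequence converging to $H^*s_\eta\Phi(\Kos_\mu)$. Its second page is the weight-preserving part of
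\[\Ext_E\big(H(c_\mu\Phi),H(s_\eta\Phi)\big)=\Ext_{k[\xi_\beta:\beta<0]}\big(ku_\mu,H(s_\eta\Phi)\big).\]
By Proposition \ref{stalks}(2), the second argument on the right is graded injective with socle in weight $\eta\neq\mu$. Hence $s_\eta\Phi(\Kos_\mu)=0$.

We pass from this one stalk to the whole stratum. Since $r_\eta(\V_\nu)$ has finite-dimensional cohomology, Proposition \ref{homs}(2) shows that $j_\eta^!\IC_{\leq\nu}$ is a finite iterated extension of shifts of the IC sheaf of $\cB^{\sph}_{=\eta}$. By Verdier duality the same holds for $j_\eta^*\IC_{\leq\nu}$, and hence for $j_\eta^*\Phi(\Kos_\mu)_{\glob}$. The point $t^\eta$ maps to the smooth locus of the stratum. A nonzero complex of this kind therefore has a nonzero stalk there. So $j_\eta^*\Phi(\Kos_\mu)_{\glob}=0$, which is the first assertion. The second follows from Proposition \ref{homs}(3).
\end{proof}

\subsection{Full faithfulness.} We now allow an arbitrary level $K$. For $M',M\in\sH^K$ consider
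\begin{equation}\label{ff}
\RHom(M',M)\to\RHom(\Phi M',\Phi M).
\end{equation}

\begin{proposition}\label{faithful}
\begin{enumerate}
\item The map \eqref{ff} is an isomorphism if $M'\in\sH^K_{\cb}$.
\item If $\Phi(M)=0$, then $M$ has vanishing cohomology.
\item The map \eqref{ff} is an isomorphism if $M\in\sH^{K,+}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may take $M'=\Kos_\mu\star\cS$. Suppose first that $K=\fL^+G$. For $M'=\Kos_\mu$ and $M\in\sH^f$ the assertion follows from Lemma \ref{koszul} and Proposition \ref{standard}. By adjunction it then holds for $\cS=\IC_\lambda$ and $M\in\sH^f$, and hence for all compact $\cS$ and $M\in\sH^f$.

For compact $\cS$ both sides of \eqref{ff} commute with colimits in $M$. On the left this holds because the $e^\nu\star\cS$ are compact. The right side equals
\[c_\mu(\Phi M\star\cS^\vee)=\RHom_{T\backslash\Gr}\big(\delta^\mu\star\cS,(\Phi M)_x\big),\]
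and $\cS$ stays compact as a $T$-equivariant object, since averaging over $\fL^+G/T$ is continuous. The $e^\nu$ generate $\sH^{\sph}$, so the assertion holds for compact $\cS$ and all $M$. Taking colimits in $\cS$, it holds for all $\cS$, and in particular for $M'=\Kos_\mu$ and all $M$. For general $K$ it suffices to treat compact $\cS$, and the adjunction of Section \ref{conv} reduces this to the case just proved.

(2) Let $\cS=\tau^{\leq0}M_\mu$, and let $a:e^\mu\star\cS\to M$ be the canonical map. By (1), its composition with $\Kos_\mu\star\cS\to e^\mu\star\cS$ is zero. The latter map is an isomorphism on $H^0$ by Lemma \ref{koszul}, so $H^0(a)=0$. But $\tau^{\leq0}M_\mu\to M_\mu$ factors through $a_\mu$. Hence $H^0(M_\mu)=0$, and the same applies to all shifts of $M$.

(3) The $c_\mu$ are jointly conservative, so the $\Phi(\Kos_\mu)$ generate $\sF^{\sph}$. By (1), $\Phi$ restricts to an equivalence $\sH^{\sph}_{\cb}\simeq\sF^{\sph}$. Using (1) again, we find a morphism $\tilde e^\mu\to e^\mu$ with $\tilde e^\mu\in\sH^{\sph}_{\cb}$ whose cone $C$ is killed by $\Phi$. Let $\cS\in\sS^K$. For $M'=\tilde e^\mu\star\cS$ the map \eqref{ff} is an isomorphism by (1). For $M'=C\star\cS$ both sides vanish: by (2) this object lies in degrees $\leq n$ for every $n$, while $M$ is bounded below. So \eqref{ff} is an isomorphism for the generators $M'=e^\mu\star\cS$.
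\end{proof}

\section{Holonomic objects}\label{sec:hol}

In this section we prove Theorem \ref{thmC}. We then show that the standard objects attached to Iwahori orbits lie in the image of $\Phi$. We abbreviate $\Phi(M)_{\glob}$ to $\Phi_{\glob}(M)$.

\subsection{Exactness.} We use the decomposition theorem for algebraic holonomic D-modules \cite{Mo}: a projective direct image of a simple holonomic D-module has semisimple cohomology. It applies to quasi-compact open parts of our stacks, which become schemes after adding level structure.

\begin{proof}[Proof of Theorem \ref{thmC}]
By Propositions \ref{faithful}(3) and \ref{homs}(1), the functor $\Phi_{\glob}$ preserves $\Hom$ and $\Ext^1$ between those objects of $\sH^{K,\heartsuit}$ which it sends to the heart.

Let $\cS\in\sS^{K,\heartsuit}$ be simple holonomic. By Lemma \ref{exact} and the decomposition theorem, $\Phi_{\glob}(e^\mu\star\cS)$ is a locally finite direct sum of simple holonomic modules. Its endomorphism algebra is
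\[\End(e^\mu\star\cS)=\Hom(e^\mu,e^\mu\star\cS\star\cS^\vee).\]
This is finite-dimensional by (F4), because $\cS\star\cS^\vee$ is a finite iterated extension of shifts of the $\IC_\lambda$. So the direct sum is finite. Lifting idempotents, we write $e^\mu\star\cS$ as a finite direct sum of objects $L$ with $\Phi_{\glob}(L)$ simple. Call all objects obtained in this way \emph{basic}. A nonzero map between basic objects is an isomorphism.

Let $0\neq M\in\sH^{K,\heartsuit}_{\hol}$. Some $M_\mu$ has a simple holonomic subobject, so $M$ receives a nonzero map from a basic object. Applying this to a subobject of a basic object shows that basic objects are simple. Any $M\in\sH^{K,\heartsuit}_{\hol}$ is a quotient of $\bigoplus_\mu e^\mu\star M_\mu$. It is therefore a union of subobjects of finite length with basic composition factors. Hence $\Phi_{\glob}(M)$ lies in the heart. This proves exactness and full faithfulness.

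Since $\Ext^1$ is preserved, it remains to show that the images of the basic objects are exactly the $\IC_{\nu,\cE}$. If $L$ is basic, then $\Phi_{\glob}(L)$ is the intermediate extension of its restriction to some stratum $\cB^K_{=\nu}$. That restriction is $\V_\nu\tbox\cE$ with $\cE=r_\nu\Phi(L)$, and $\cE$ is simple holonomic.

Conversely, let $\nu$ and $\cE$ be given. For sufficiently dominant $\lambda$, the group $\fL^+G\cap t^{-\lambda}\fL^+Gt^\lambda$ acts on $\fL^+G/K$ through the same quotient as $\fL^+B$. So $\cE$ defines a simple equivariant module on $\fL^+Gt^\lambda\fL^+G/K$. Let $\cS\in\sS^K$ be its intermediate extension. Then $(\V_{\nu-\lambda}\star\cS)_{\glob}$ is supported on $\cB^K_{\leq\nu}$. The only point of $\oS^{\nu-\lambda}$ from which $t^\nu$ is in relative position at most $\lambda$ is $t^{\nu-\lambda}$. Hence $r_\nu(\V_{\nu-\lambda}\star\cS)=\cE$. By semisimplicity, $\IC_{\nu,\cE}$ is a direct summand of $(\V_{\nu-\lambda}\star\cS)_{\glob}$.
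\end{proof}

\subsection{Standard objects.} Now take $K=K_1$, so that $r_\nu$ takes values in $\fD(B\backslash G)$. For a holonomic complex $\cE$ on $B\backslash G$ put
\[\Delta_\nu(\cE)=j_{\nu,!}(\V_\nu\tbox\cE)\in\fD(\cB^{K_1}_x/T).\]
For $w\in W$ let $\cJ_w$ be the standard module on $B\backslash G$, the $!$-extension from the cell $B\backslash BwN$. The module $\Delta_\nu(\cJ_w)$ lies in the heart, since it is a $!$-extension along an affine embedding. To see this, consider the map $\cB^{K_1}_{\leq\nu}\to\bigoplus_iV^{\check\omega_i}$ given by the leading coefficients at $x$ of the $\kappa^{\check\omega_i}$. Our embedding is the pullback of the embedding of $N\backslash BwN$, and the latter variety is affine.

The support of $\Delta_\nu(\cJ_w)$ meets infinitely many strata, so its length could be infinite. We rule this out by Whittaker averaging, in the spirit of \cite{BBM} and \cite[\S2.2]{ABBGM}. Fix a nondegenerate character $\psi$ of $N^-$. The category of right $(N^-,\psi)$-equivariant D-modules on $B\backslash G$ is equivalent to $\mathrm{Vect}$. It is generated by a simple module $\cE_\psi$ on the open cell $B\backslash BN^-$. We need one more known fact.

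\begin{enumerate}
\item[(F5)] Every $(N^-,\psi)$-equivariant object of $\sS^{K_1,\heartsuit}$ is a direct sum of simple ones. The simple ones are indexed by regular dominant $\lambda$. Each is the clean extension of a connection of rank one on the open orbit, that of $t^\lambda$, in $\fL^+Gt^\lambda\fL^+G/K_1$. See \cite[\S2.2]{ABBGM} and \cite[\S3]{BGMRR}.
\end{enumerate}

\begin{proposition}\label{finite}
For all $\nu\in\Lambda$ and $w\in W$ there is an object $M_{\nu,w}\in\sH^{K_1,\heartsuit}_{\hol}$ of finite length with $\Phi_{\glob}(M_{\nu,w})\simeq\Delta_\nu(\cJ_w)$.
\end{proposition}
\begin{proof}
Let $\cW$ be a simple object as in (F5). By Lemma \ref{exact} and (F5), the costalk of $\IC_\lambda\star\cW$ at any $t^\eta\in\fL G/K_1$ is concentrated in degree $\ell(\eta)+\dim G$. By (F2), the same is true of $(\V_\zeta\star\cW)_x$ for every $\zeta$. This says that $r_\eta(\V_\zeta\star\cW)$ is a direct sum of copies of $\cE_\psi$, with no shift. So the $!$-restriction of $(\V_\zeta\star\cW)_{\glob}$ to every stratum lies in the heart.

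A simple summand of $(\V_\zeta\star\cW)_{\glob}$ is an intermediate extension from one stratum. Its $!$-restrictions to the other strata lie in positive degrees, so they vanish. It is therefore a $*$-extension. The same argument for the Verdier dual of $\cW$ shows that it is a $!$-extension. Thus the simple summands are the $\Delta_\eta(\cE_\psi)$ with $r_\eta(\V_\zeta\star\cW)\neq0$. There is at least one, by Proposition \ref{faithful}(2). Changing $\zeta$ translates the set of these $\eta$, by (F2). So we can choose $\zeta$ such that $\Delta_\nu(\cE_\psi)$ is a summand.

Apply $!$-averaging for the right action of $N$. On holonomic complexes it commutes with $\Delta_\nu$. It also commutes with convolution, which is a proper direct image. Put $\Xi=\Av^N_!(\cE_\psi)$. Then $\Delta_\nu(\Xi)$ is a summand of $\Phi_{\glob}(e^\zeta\star\Av^N_!\cW)$.

Every Schubert IC sheaf on $B\backslash G$ other than the skyscraper is pulled back from a smaller partial flag variety. So it is right orthogonal to $\cE_\psi$. The skyscraper occurs exactly once in each costandard module. Hence $\RHom$ from $\Xi$ to each costandard module is a line, in a degree independent of the module. After a shift, $\Xi$ is therefore an iterated extension of the $\cJ_w$, each occurring once.

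With this shift, $\Delta_\nu(\Xi)$ lies in the heart and has every $\Delta_\nu(\cJ_w)$ as a subquotient. By Lemma \ref{exact} it is a summand of $\Phi_{\glob}(e^\zeta\star H^i(\Av^N_!\cW))$ for some $i$. This module has finite length, with composition factors of the form $\IC_{\eta,\cE}$. The same is then true of $\Delta_\nu(\cJ_w)$, and Theorem \ref{thmC} applies.
\end{proof}

\section{The category of semi-infinite flags}\label{sec:main}

In this section we prove that $\sF^K$ is generated by convolutions of spherical objects, and we deduce Theorem \ref{thmB}.

\subsection{Generation.} The last step of the following proof uses conjugates of the Iwahori subgroup as in \cite[\S6]{R}.

\begin{proposition}\label{generation}
For every level $K$, the objects $\Phi(\Kos_\mu)\star\cS$ with $\cS\in\sS^K$ generate $\sF^K$ under colimits.
\end{proposition}
\begin{proof}
Let $\cM$ be right orthogonal to all of them. We must show that $\cM=0$. For coherent $\cS$, Proposition \ref{standard} gives $c_\mu(\cM\star\cS^\vee)=0$ for all $\mu$, and so $\cM\star\cS^\vee=0$. The objects $\cS^\vee$ generate $\fD(K\backslash\fL G/\fL^+G)$. Hence every convolution of $\cM$ to the spherical level vanishes.

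Let $\cT\in\fD(K\backslash\fL G/I)$, and let $\cM'$ be the pullback of $\cM\star\cT$ to level $K_1$. By associativity, every convolution of $\cM'$ to the spherical level vanishes. By adjunction, $\cM'$ is right orthogonal to $\V_\zeta\star\cS$ for all coherent $\cS\in\sS^{K_1}$. So it is right orthogonal to the images of the basic objects, and hence to the $\Phi(M_{\nu,w})$ of Proposition \ref{finite}. Proposition \ref{homs}(3) gives
\[\RHom(\cJ_w,r_\nu\cM')=0\qquad\text{for all }\nu\text{ and }w.\]
As $r_\nu\cM'$ is $N$-equivariant, it vanishes. Thus $\cM\star\cT=0$.

Let $\lambda$ be dominant and let $\cS\in\fD(I\backslash\fL G/K)$ be coherent. The adjunction of Section \ref{conv} for $P=I$ gives
\[\RHom_{\fL G/K}(t^{-\lambda}\cS,\cM_x)=\RHom_{\fL G/I}(\delta_{t^{-\lambda}},\cM_x\star\cS^\vee)=0.\]
So the $*$-average of $\cM_x$ over $I_\lambda=t^{-\lambda}It^\lambda$ vanishes. We have $I_\lambda=N^-_\lambda\cdot\fL^+T\cdot(I_\lambda\cap\fL N)$, where $N^-_\lambda=I_\lambda\cap\fL N^-$. Since $\cM_x$ is $\fL N\fL^+T$-equivariant, this average is $\Av_*^{N^-_\lambda}(\cM_x)\otimes H^*(T)$. Hence $\cM_x$ receives no nonzero map from an $N^-_\lambda$-equivariant complex. For each $n$, the group $N^-_\lambda$ lies in $K_n$ when $\lambda$ is large. So every coherent complex on $\fL G/K$ is equivariant for some $N^-_\lambda$. Therefore $\cM_x=0$, and $\cM=0$ by Lemma \ref{descent}.
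\end{proof}

\subsection{The main theorem.} We can now assemble the results.

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) By Propositions \ref{faithful}(1) and \ref{generation}, $\Phi$ restricts to an equivalence $\sH^K_{\cb}\simeq\sF^K$. By Proposition \ref{faithful}(1), its inverse is left adjoint to $\Phi$.

(2) The connective part of $\sH^K$ is generated under colimits by the $e^\nu\star\cS$ with $\cS$ connective. So $\Phi_{\glob}$ is right t-exact by Lemma \ref{exact}. To bound its amplitude on the left, we use the action on $\sH^K$ of
\[\End_{\Rep(\check G)}(\Rep\check T)=\mathrm{QCoh}(\check T\backslash\check G/\check T).\]
The unit is $\cO_{\check T}$, and the twists of $\cO_{\check G}$ by characters of $\check T\times\check T$ act by the functors $M\mapsto e^\nu\star M_\mu$. Since $\check G$ is smooth and affine, $\cO_{\check T}$ lies in the thick subcategory generated by these twists. So $\Phi_{\glob}$ is a retract of a finite iterated extension of shifts of t-exact functors. It therefore has bounded amplitude, and $\Phi$ maps $\sH^{K,+}$ to $\sF^{K,+}$. This functor is fully faithful by Proposition \ref{faithful}(3).

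Let $\cM\in\sF^K$ have $\cM_{\glob}$ in degrees $\geq0$. By (1) we can write $\cM=\Phi(M)$. The map $\Phi(\tau^{<0}M)\to\cM$ is zero, by right t-exactness and Proposition \ref{homs}(1). So $\cM$ is a retract of $\Phi(\tau^{\geq0}M)$. By full faithfulness it is the image of a retract of $\tau^{\geq0}M$.

(3) The assertion about cohomology is Proposition \ref{faithful}(2). For a coroot $\beta$, put
\[\Theta_\beta=\colim\big(e^0\xrightarrow{\xi_\beta}e^{\beta}[2]\xrightarrow{\xi_\beta}e^{2\beta}[4]\to\cdots\big)\in\sH^{\sph}.\]
The pullback of $e^0$ to level $K_1$ is compact. By (F4), the Ext groups from it to the pullback of $\Theta_\beta$ form the part of weight zero in $k[\check{\cN}][\xi_\beta^{-1}]$. This is nonzero, because $\xi_\beta$ is a nonzero function on the variety $\check{\cN}$. So $\Theta_\beta\neq0$, and its pullback to every level is nonzero. If $\beta<0$, then for each $\mu$ we have $r_\mu(\V_{n\beta})=0$ for large $n$. Hence $\Phi(\Theta_\beta)=0$.
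\end{proof}

\begin{remark}
For $\beta>0$ the object $\Theta_\beta$ also has vanishing cohomology, but $\Phi(\Theta_\beta)\neq0$. Indeed, by Proposition \ref{stalks}(1) no power of $\xi_\beta$ kills the image of $u_0$ in the ordinary costalk. So the kernel of $\Phi$ is strictly smaller than the category of objects with vanishing cohomology.
\end{remark}

\subsection{The Iwahori-monodromic category.} For $K=I^0$ every object of $\sS^{K,\heartsuit}$ is ind-holonomic. So $\Phi_{\glob}$ is t-exact on bounded below objects, by Theorem \ref{thmC}.

\begin{corollary}\label{iwahori}
There is an equivalence $D^+(\sH^{I^0,\heartsuit})\simeq\sF^{I^0,+}$, under which the functor $\cM\mapsto\cM_{\glob}$ is t-exact.
\end{corollary}
\begin{proof}
By Theorem \ref{thmB}(2) and the dual of \cite[Proposition 1.3.3.7]{HA}, it suffices to show that $\Ext^i(M,Q)=0$ in $\sH^{I^0}$ for $i>0$, whenever $M$ and $Q$ lie in the heart and $Q$ is injective there. Each $Q_\mu$ is injective, because $e^\mu\star-$ is exact. Ext groups between $I^0$-equivariant perverse sheaves on the affine Grassmannian agree with Yoneda Ext groups \cite[Corollary 3.3.2]{BGS}. Hence the vanishing holds for $M=e^\mu\star\cS$. A general $M$ is a quotient of a direct sum of such objects. Dimension shifting reduces us to $i=1$, where the vanishing is the injectivity of $Q$.
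\end{proof}

On the heart, $\Phi_{\glob}$ is the convolution functor of \cite[\S6.1]{ABBGM}, up to conventions on isogeny and on the choice of Borel. By their theorem, the objects of finite length in the heart of $\sF^{I^0,+}$ are therefore their Artinian Iwahori-monodromic perverse sheaves on semi-infinite flags. They identify this abelian category with a regular block of graded modules over the small quantum group. Corollary \ref{iwahori} shows that factorization modules for $\sIC$, or equivalently for $\sICR$, recover its derived category.

\end{document}
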